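\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\m}{{\rm m}}
\newcommand{\cb}{{\rm cb}}
\newcommand{\id}{{\rm id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\nph}{\varphi}

\begin{document}

\title[Completely compact multipliers]{Completely compact Herz-Schur multipliers beyond the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Todorov and Turowska proved that, if a discrete group $G$ has the approximation property (AP), then its completely compact Herz-Schur multipliers are the limits of finitely supported ones, and asked whether this characterises (AP). We show that it does not, by constructing a non-exact group for which the same conclusion holds. We also show that the conclusion fails for some finitely generated group, so their hypothesis cannot simply be deleted. For any C*-dynamical system over a group that embeds coarsely into Hilbert space, we approximate the completely compact multipliers by band finite Schur multipliers. Finally, answering another of their questions, we exhibit compact Herz-Schur multipliers that are not completely compact.
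\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

Summation methods for Fourier series are given by finitely supported multipliers, and it is natural to ask which multipliers can be approximated by these in norm. For a discrete amenable group $G$, Lau \cite{lau} showed that the answer is the compact ones, and that they are the elements of the Fourier algebra $A(G)$. For general groups one works with Herz-Schur multipliers \cite{ch}, and the closure of the finitely supported functions in their norm is denoted by $A_{\cb}(G)$. The matching notion of compactness is complete compactness, due to Saar \cite{saar} and developed by Webster \cite{webster}.

He, Todorov and Turowska \cite{htt} studied this notion for the Herz-Schur multipliers of a C*-dynamical system $(A,G,\alpha)$, introduced in \cite{mtt}. Their main result \cite[Theorem 3.7]{htt} assumes that $A\rtimes_{\alpha,r}G$ has the strong operator approximation property (SOAP). It states that a multiplier is then completely compact if and only if it is a limit of finite rank multipliers, and gives a further equivalent condition in terms of band finite Schur multipliers. For $A=\bb C$, the assumption is the approximation property (AP) of Haagerup and Kraus \cite{hk}, and the conclusion \cite[Corollary 3.9]{htt} is that
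\begin{equation}\label{eq_P}
\mbox{the completely compact Herz-Schur multipliers of } G \mbox{ form } A_{\cb}(G).
\end{equation}
They asked in \cite[Section 6]{htt} whether (\ref{eq_P}) is equivalent to (AP). To our knowledge, (\ref{eq_P}) has been neither proved nor disproved for any group without (AP).

We show that both possibilities occur. Theorem \ref{th_pos} produces a finitely generated group which is not exact, and hence does not have (AP), but satisfies all the conclusions of \cite[Corollary 3.9]{htt}. This answers the question in the negative. Theorem \ref{th_neg} produces a finitely generated group with a completely compact multiplier at distance at least one from every finite rank map, and from every band finite Schur multiplier. Thus the main theorem of \cite{htt} is false without an approximation hypothesis. For dynamical systems, we prove in Theorem \ref{th_band} that approximation by band finite Schur multipliers holds for every coefficient algebra as soon as $G$ embeds coarsely into Hilbert space. We do not obtain a characterisation of the groups satisfying (\ref{eq_P}).

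Both groups are given by Osajda's graphical small cancellation labellings \cite{os1}. The first also relies on the cubulation of its finitely presented approximants \cite{os2}, which goes back to Wise. The second exploits the approximation of the projection onto constants on an expander, as in \cite{hls}. Among recent related works, Yu \cite{yu} estimates the overlaps of relators in such groups, and \cite{afs, zd} study analytic properties of small cancellation groups that are limits of hyperbolic ones. Li, Zhang and Zhu \cite{lzz} characterise coarse embeddability through Schur multipliers and ghost operators. Other borrowed ideas are indicated where they are used.

The paper is organised as follows. Section \ref{s_pre} fixes notation, and Section \ref{s_dyn} treats dynamical systems. In Section \ref{s_geo} we establish the geometric facts needed for the two constructions, which are carried out in Sections \ref{s_pos} and \ref{s_neg}. In Section \ref{s_rem} we answer a second question from \cite{htt} and list what remains open. All groups are countable and discrete, while the C*-algebras are arbitrary.

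\section{Schur and Herz-Schur multipliers}\label{s_pre}

We equip $G$ with a proper left invariant metric $d$, which is the word metric when a finite generating set is given. We write $|x|=d(e,x)$ and $B_R=\{x:|x|\le R\}$. The \emph{$R$-band} is the set $\{(x,y):d(x,y)\le R\}$. A matrix supported on it is said to have \emph{propagation at most $R$}, and to be \emph{band finite}. Splitting such a matrix $T$ into $|B_R|$ diagonals, we see that
\begin{equation}\label{eq_band}
\|T\|\le |B_R|\,\sup_{x,y}\|T_{xy}\|.
\end{equation}
For a kernel $\kappa$ on a subset of $G$, we write $\kappa\circ T$ for the entrywise product and $\|\kappa\|_\m$ for the Schur multiplier norm. This norm is automatically a completely bounded norm, and equals one for a positive definite kernel with ones on the diagonal. The group $G$ \emph{embeds coarsely into Hilbert space} if and only if, for all $R,\delta>0$, there is such a kernel $\phi$ with $|1-\phi|\le\delta$ on the $R$-band and $\phi(x,y)\to0$ uniformly as $d(x,y)\to\infty$ \cite{dg1}.

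Let $(A,G,\alpha)$ be a C*-dynamical system with $A\subseteq\cl B(H)$. The reduced crossed product $A\rtimes_{\alpha,r}G$ is the closed span of the elements $\pi(a)\lambda_s$, and $\cl E$ denotes its canonical expectation onto $A$. A function $F:G\to{\rm CB}(A)$ is a \emph{Herz-Schur multiplier} if
$$S_F(\pi(a)\lambda_s)=\pi(F(s)(a))\lambda_s$$
defines a completely bounded map, and then $\|F\|_\m=\|S_F\|_\cb$. A function $\nph:G\times G\to{\rm CB}(A,\cl B(H))$ is a \emph{Schur $A$-multiplier} if $T\mapsto\nph\circ T=[\nph(x,y)(T_{xy})]$ is completely bounded on the finitely supported matrices over $A$. Its completely bounded norm is denoted by $\|\nph\|_\m$. Put
$$\cl N(F)(x,y)=\alpha_x\circ F(x^{-1}y)\circ\alpha_x^{-1};$$
this agrees with \cite{htt, mtt} after a change of variables. By \cite{mtt} (see \cite[Section 2]{htt} for non-separable $A$), we have $\|\cl N(F)\|_\m=\|F\|_\m$. Moreover, if $\|F\|_\m\le1$, there are a *-representation $\Pi$ of $A$ and contractions $V_y,W_x$ with
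\begin{equation}\label{eq_fac}
\cl N(F)(x,y)(a)=W_x^*\Pi(a)V_y.
\end{equation}
For $A=\bb C$ we write $N(u)(x,y)=u(x^{-1}y)$, and $\|N(u)\|_\m=\|u\|_\m$ is the theorem of Bo\.zejko and Fendler \cite{bf}.

A completely bounded map $\Psi:\cl X\to\cl X$ is \emph{completely compact} if, for every $\ep>0$, there is a finite dimensional $\cl Y\subseteq\cl X$ such that ${\rm dist}(\Psi^{(k)}(a),M_k(\cl Y))<\ep$ for all $k$ and all contractions $a\in M_k(\cl X)$. By perturbing a basis, one may take $\cl Y$ inside any given dense subspace. These maps form a $\|\cdot\|_\cb$-closed space containing the finite rank maps. We call $F$ completely compact if $S_F$ is.

\begin{lemma}\label{l_ql}
Let $F$ be completely compact, with $\|F\|_\m\le1$. For every $\ep\in(0,1)$ there is $R$ such that, for every Schur multiplier $\kappa$ with $|\kappa|\le\delta$ on the $R$-band,
$$\|\kappa\,\cl N(F)\|_\m\le\ep\|\kappa\|_\m+2\delta|B_R|.$$
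\end{lemma}

\begin{proof}
Choose $\cl Y$ for $S_F$ and $\ep$ inside ${\rm span}\{\pi(a)\lambda_s:a\in A,\ s\in B_R\}$, for some $R$. Let $T$ be a finitely supported contraction with entries in $M_k(A)$, and let $\hat T=[\lambda_x^*\pi(T_{xy})\lambda_y]$. Then $\|\hat T\|\le1$, and $S_F$ applied entrywise sends $\hat T$ to $(\cl N(F)\circ T)\hat{\ }$. The contraction $Y\mapsto[\cl E(\lambda_xY_{xy}\lambda_y^*)]$ is a left inverse of $T\mapsto\hat T$, and it sends matrices over $\cl Y$ to matrices of propagation at most $R$. Hence $\cl N(F)\circ T$ is within $\ep$ of a matrix of propagation at most $R$ and norm at most $2$. Now multiply by $\kappa$ and use (\ref{eq_band}).
\end{proof}

For a real odd polynomial $h(t)=tq(t^2)$, put $h(T)=Tq(T^*T)$, so that $\|h(T)\|\le\sup_{[0,\|T\|]}|h|$. We call $h$ an \emph{$(M,K,\delta)$-cut-off} if $|h|\le M+1$ on $[0,K]$ and $|h(t)-t|\le\delta$ on $[0,M]$. Cut-offs exist for all positive parameters, by the Weierstrass theorem.

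\section{Approximation of completely compact multipliers}\label{s_dyn}

For a Herz-Schur multiplier $F$, let $\beta_F(R)$ be the supremum of $\|\cl N(F)\circ T\|$ over all $k$ and all finitely supported contractions $T$ over $M_k(A)$ that vanish on the $R$-band. The function $\beta_F$ is non-increasing. Suppose that $\|F\|_\m\le1$ and that the entries of $T$ on the $R$-band have norm at most $\delta$. Removing these entries and using (\ref{eq_band}), we obtain
\begin{equation}\label{eq_beta}
\|\cl N(F)\circ T\|\le\beta_F(R)\|T\|+2\delta|B_R|.
\end{equation}

The random selection in the next proof is suggested by the non-commutative Rosenthal inequalities \cite{jx}.

\begin{lemma}\label{l_ui}
Let $F$ be completely compact, with $\|F\|_\m\le1$, and let $\ep\in(0,1)$. There is $\theta>0$ such that $\|\cl N(F)\circ T\|\le6\ep$ for every finitely supported contraction $T$ over $M_k(A)$ all of whose rows and columns have norm at most $\theta$.
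\end{lemma}

\begin{proof}
Write $\nph=\cl N(F)$. Take $R$ from Lemma \ref{l_ql}, set $p=\ep^2/|B_R|$, and let $h$ be a $(1,1/p,\ep)$-cut-off. Let $I$ and $J$ be random subsets of the index set of $T$, each point being included in each of them with probability $p$, all independently. Let $P$ and $Q$ be the corresponding diagonal projections, and put $T'=h(p^{-1}PTQ)$. Then $T'=PT'Q$ and $\|T'\|\le2$. For unit vectors $\xi$ and $\eta$, set
$$\xi'=p^{-1/2}P\xi,\qquad\eta'=p^{-1/2}Q\eta,\qquad X=\langle(\nph\circ T')\eta',\xi'\rangle.$$

Let $\eta''$ be the part of $\eta'$ supported within distance $R$ of $I$. Then $\bb E\|\xi'\|^2=\bb E\|\eta'\|^2=1$ and $\bb E\|\eta''\|^2\le p|B_R|=\ep^2$. Lemma \ref{l_ql}, applied to the indicator of $I\times\{y:d(y,I)>R\}$, gives
$$|X|\le2\ep\|\eta'\|\|\xi'\|+2\|\eta''\|\|\xi'\|.$$
Hence $\bb E|X|\le4\ep$.

On the other hand, (\ref{eq_fac}) gives $X=p^{-1}\langle h(p^{-1}PUQ)V\eta,W\xi\rangle$, where $U=[\Pi(T_{xy})]$ and $V,W$ are diagonal contractions. For a non-random vector $\zeta$ with components $\zeta_y$, independence yields
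$$\bb E\|U(Q-p)\zeta\|^2=p(1-p)\sum_y\|U\zeta_y\|^2\le\theta^2\|\zeta\|^2,$$
and the same bound holds for $U^*(P-p)$. The monomial $t^{2j+1}$ contributes to $X$ the term
$$p^{-2j-2}\langle PUQ(U^*PUQ)^jV\eta,W\xi\rangle,$$
which contains $2j+2$ projections. Replace them by the scalar $p$ one at a time, from right to left. At each step the projection acts on a non-random vector, so the expectation of the inner product changes by at most $\theta$. At the last step it does not change. Therefore
$$|\bb EX-\langle h(U)V\eta,W\xi\rangle|\le C\theta,$$
where $C$ depends only on $h$ and $p$. Since $\|h(U)-U\|\le\ep$ and $\nph\circ T=W^*UV$, we conclude that $\|\nph\circ T\|\le5\ep+C\theta$.
\end{proof}

\begin{theorem}\label{th_band}
Suppose that $G$ embeds coarsely into Hilbert space, and let $(A,G,\alpha)$ be any C*-dynamical system. If $F$ is a completely compact Herz-Schur multiplier, then $\cl N(F)$ is a $\|\cdot\|_\m$-limit of band finite Schur $A$-multipliers.
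\end{theorem}

\begin{proof}
Assume that $\|F\|_\m\le1$ and write $\nph=\cl N(F)$. Fix $\ep$, and take $\theta$ from Lemma \ref{l_ui}. By Lemma \ref{l_ql} and coarse embeddability, there are a positive definite kernel $\phi$ with ones on the diagonal and a number $R$ such that $\|(1-\phi)\nph\|_\m\le\ep$ and $|\phi|\le\theta$ off the $R$-band. If $T$ is a contraction vanishing on the $R$-band, then $\phi\circ T$ is a contraction whose rows and columns have norm at most $\theta$. Thus $\beta_F(R)\le7\ep$.

Restrict $T\mapsto\nph\circ T$ to the matrices vanishing on the $R$-band. By Wittstock's theorem, the restriction extends to a map $\Phi$ on all finitely supported matrices over $A$, with values in $\cl B(\ell^2(G)\otimes H)$ and $\|\Phi\|_\cb\le7\ep$. Put $\psi(x,y)(a)=\Phi(e_{xy}\otimes a)_{xy}$. Then $\psi\circ T$ is the average of $D_1^*\Phi(D_1TD_2)D_2^*$ over scalar diagonal unitaries $D_1,D_2$, so $\|\psi\|_\m\le7\ep$. Finally, $\nph-\psi$ is supported on the $R$-band.
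\end{proof}

The next statement identifies the role of the coefficient algebra in \cite[Theorem 3.7]{htt}; its proof is a variation of the one given there. The hypothesis holds if the crossed product has the SOAP \cite[Lemma 3.6]{htt}. It also holds for every $A$ if $G$ has (AP), by \cite[Section 12.4]{bo} and the dual coaction.

\begin{proposition}\label{p_ap}
Suppose that there are finitely supported Herz-Schur multipliers $F_i$ such that $(\id\otimes S_{F_i})(z)\to z$ for every Hilbert space $K$ and every $z\in\cl B(K)\otimes_{\min}(A\rtimes_{\alpha,r}G)$.
\begin{itemize}
\item[(i)] A multiplier is completely compact if and only if it is a limit of finitely supported multipliers with completely compact values.
\item[(ii)] Every completely compact multiplier is a limit of finite rank multipliers if and only if every completely compact map on $A$ is a $\|\cdot\|_\cb$-limit of finite rank maps.
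\end{itemize}
\end{proposition}

\begin{proof}
Let $F$ be completely compact, and let $z$ be the direct sum of the elements $S_F^{(k)}(a)$ over all $k$ and all contractions $a$. By complete compactness, $z$ lies in a minimal tensor product as in the hypothesis. Hence $\|S_{F_i}S_F-S_F\|_\cb\to0$. The maps $F(s)=\cl E(S_F(\pi(\cdot)\lambda_s)\lambda_s^*)$ are completely compact, and so are the maps $F_i(s)F(s)$. Conversely, if $F$ is finitely supported then $S_F$ is a finite sum of maps $x\mapsto\pi(F(s)\cl E(x\lambda_s^*))\lambda_s$. This proves (i) and the ``if'' part of (ii). For the ``only if'' part, consider multipliers supported at $e$, and use $F(e)=\cl E\circ S_F\circ\pi$.
\end{proof}

\section{Graphical small cancellation groups}\label{s_geo}

Let $(\Theta_j)$ be a sequence of connected $6$-regular expanders whose girths tend to infinity and whose diameters are bounded by a fixed multiple of the girth \cite{lps}. By \cite[Theorem 2.7]{os1}, after passing to a subsequence, they admit a reduced labelling by a finite set $S$ such that:
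\begin{itemize}
\item[(L)] no reduced path in $\Theta_j$ of length at least ${\rm girth}(\Theta_j)/24$ has the same label as another path in $\bigsqcup_i\Theta_i$.
\end{itemize}
Let $\hat\Theta_j$ be the $\bb Z_2$-homology cover of $\Theta_j$, with the lifted labelling. We write $b(R)$ for the cardinality of the ball of radius $R$ in the free group on $S$.

In this section, $(X_m)$ is a subsequence either of $(\Theta_j)$ or of $(\hat\Theta_j)$, and $g_m$ is the girth of $X_m$. The group $G$ is generated by $S$, subject to the labels of the closed paths in all the $X_m$. The group $G_n$ is defined in the same way from $X_1,\dots,X_n$. The images of the label preserving maps from the graphs $X_m$ to the Cayley graph of $G$ are called \emph{cells}, and $g(C)$ is the girth of the cell $C$. We use three standard facts.
\begin{itemize}
\item[(a)] These maps are isometric embeddings, and the cells are convex \cite[Lemma 2.15]{gs}.
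\item[(b)] A reduced path common to two distinct cells $C$ and $C'$ has length less than $\min\{g(C),g(C')\}/24$. This follows from (L), since two lifts of one path to $\hat\Theta_j$ differ by a deck transformation.
\item[(c)] Every closed path of positive length with freely reduced label has a subpath that lies on a simple cycle of some length $\ell$ in a cell, and has length greater than $7\ell/8$. This is Greendlinger's lemma \cite[Theorem V.4.4]{ls}, applied to the diagrams of \cite[Lemma 2.13]{gr}, in which all interior arcs are pieces.
\end{itemize}
By (c) and induction on the length,
\begin{equation}\label{eq_inj}
\mbox{a word of length at most }\tfrac12\min_{m>n}g_m\mbox{ trivial in }G\mbox{ is trivial in }G_n.
\end{equation}

We apply (c) to paths $\gamma\sigma\gamma'^{-1}$, where $\gamma,\gamma'$ are geodesics starting at $e$ and $\sigma$ is a non-trivial geodesic joining their endpoints. If there is no backtracking at the ends of $\sigma$, then (c) provides a cell $K$, a length $\ell\ge g(K)$ and a subpath $\tau_1\tau_2\tau_3$ in $K$, which we call a \emph{shell}. Here $\tau_1$ is a terminal segment of $\gamma$, $\tau_2$ is a segment of $\sigma$, and $\tau_3^{-1}$ is a terminal segment of $\gamma'$; some of them may be trivial. Since they are geodesics,
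\begin{equation}\label{eq_shell}
|\tau_i|\le\ell/2\quad(i=1,2,3),\qquad|\tau_1|+|\tau_2|+|\tau_3|>7\ell/8.
\end{equation}
If $\tau_1$ and $\tau_3$ are both non-trivial then $\tau_2=\sigma$.

A vertex $z$ of a cell $C$ is an \emph{entry point} if some geodesic from $e$ to $z$ meets $C$ only at $z$. The \emph{depth} of $x\in C$ is its distance to the set of entry points, and $x$ is \emph{deep in $C$} if its depth is at least $g(C)/8$. By (a), every geodesic from $e$ to $x$ ends with a segment in $C$ whose length is at least the depth of $x$. Estimates akin to part (i) below appear in \cite{acgh} and \cite[Section 4]{yu}.

\begin{lemma}\label{l_deep}
\begin{itemize}
\item[(i)] Two entry points of $C$ are at distance less than $g(C)/24$. Hence the set of vertices of $C$ that are not deep has diameter less than $g(C)/3$.
\item[(ii)] If $x$ is deep in $C$ and $x'$ is deep in $C'\ne C$, then $d(x,x')\ge\min\{g(C),g(C')\}/16$.
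\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\gamma,\gamma'$ meet $C$ only at their distinct endpoints, and join these by a geodesic $\sigma\subseteq C$. There is no backtracking, so we have a shell. If $K=C$ then $\tau_1$ and $\tau_3$ are trivial, contradicting (\ref{eq_shell}). So $K\ne C$ and $|\tau_2|<\ell/24$. By (\ref{eq_shell}), $\tau_1$ and $\tau_3$ are both non-trivial. Hence $\sigma\subseteq K\cap C$, and (b) applies.

(ii) Suppose that the inequality fails. Take geodesics $\gamma,\gamma'$ from $e$ to $x,x'$ and $\sigma$ from $x$ to $x'$, and cancel any backtracking at the ends of $\sigma$. The new endpoints have depths greater than $g(C)/16$ and $g(C')/16$ in $C$ and $C'$, respectively. If they coincide, the end of $\gamma$ violates (b). Otherwise we have a shell. If $K\ne C$ then $|\tau_1|<\ell/24$, by (b) applied to the shorter of $\tau_1$ and $\gamma\cap C$. Similarly, if $K\ne C'$ then $|\tau_3|<\ell/24$. If $K\in\{C,C'\}$ then $|\tau_2|<\ell/16$. In all cases the shell has length less than $(\frac12+\frac1{16}+\frac1{24})\ell$, contradicting (\ref{eq_shell}).
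\end{proof}

Fix $n$, and call the cells coming from the graphs $X_m$ with $m>n$ \emph{large}. Let $D$ be the largest number of vertices in $X_1,\dots,X_n$. Let $\cl D_C$ be the set of deep points of $C$, and let $\cl D$ be the union of these sets over all large cells.

\begin{lemma}\label{l_step}
Let $\gamma,\gamma'$ be geodesics from $e$ to $y,y'$, where $(y,y')\ne(e,e)$, $y\notin\cl D$ and $d(y,y')\le g_m/8$ for all $m>n$. There are $z\in\gamma$ and $z'\in\gamma'$ with $(z,z')\ne(y,y')$ and
$$d(z,y)\le D,\qquad d(z',y')\le D,\qquad d(z,z')\le\max\{d(y,y')-1,D\}.$$
\end{lemma}

\begin{proof}
If $y=y'$, step back by one along both geodesics. Otherwise let $\sigma$ be a geodesic from $y$ to $y'$. If there is backtracking at one of its ends, step back by one at that end. In the remaining case we have a shell.

If $K$ were large, we would have $|\tau_2|\le\ell/8$, and so $|\tau_1|>\ell/4$ by (\ref{eq_shell}). By Lemma \ref{l_deep} (i), $y$ would then be deep in $K$. So $K$ is not large and $\ell\le D$. Let $z$ and $z'$ be the starting points of $\tau_1$ and $\tau_3^{-1}$, with $z=y$ or $z'=y'$ when the corresponding path is trivial. If $\tau_2=\sigma$ then $d(z,z')<\ell/8$. Otherwise one of $\tau_1,\tau_3$ is trivial and $|\tau_2|>3\ell/8$, whence $d(z,z')<\ell/8+|\sigma|-|\tau_2|<|\sigma|$.
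\end{proof}

The next result is a quantitative form of exactness relative to the cells, in the sense of \cite{dg2}. The averaging in its proof is the familiar one for hyperbolic groups (see \cite[Section 5.3]{bo}).

\begin{proposition}\label{p_pou}
For every $\delta>0$ there is $\rho$, depending only on $\delta$, $|S|$ and $D$, with the following property. If the sequence $(X_m)$ is infinite and $g_m\ge100\rho$ for all $m>n$, then there are functions $f_i:G\to[0,1]$, each supported in the $\rho$-neighbourhood of a large cell, such that $\sum_if_i^2=1$ and
$$\kappa(x,y):=\sum_if_i(x)f_i(y)\ge1-2\delta\,d(x,y),\qquad x,y\in G.$$
\end{proposition}

\begin{proof}
Choose an integer $J\ge D$ with $\frac4{J-1}\log\big((6J+1)b(2D)\big)\le\delta$. Put $L=JD$, $\Lambda=L+3J$ and $\rho=\Lambda+1+1/\delta$. For each $x\in G$ fix a geodesic $\gamma_x$ from $e$ to $x$, and let $x^-$ be its point at distance $\min\{L,|x|\}$ from $x$. Set
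$$E(x,j)=\{x'^-:d(x,x')\le j\}.$$

We claim that $|E(x,J)|\le(6J+1)b(2D)$ whenever $d(x,\cl D)>\Lambda$. Let $d(x,x')\le J$. Starting from $(x,x')$, apply Lemma \ref{l_step} repeatedly to obtain pairs $(y_i,y_i')\in\gamma_x\times\gamma_{x'}$, staying at $(e,e)$ if this pair is reached. Stop at the first $i\ge J$ with $|y_i'|\le|x'^-|$. Before stopping we have $d(y_i',x')\le L$ and $d(y_i,y_i')\le J$. Hence $d(y_i,x)\le\Lambda$, and the lemma is applicable. At the stopping time, $d(y_i,y_i')\le D$ and $d(y_i',x'^-)\le D$. Thus $x'^-$ is within $2D$ of a point of $\gamma_x$ whose distance from $e$ differs from $|x^-|$ by at most $J+2D\le3J$. The claim follows.

Let $\nu_x$ be the average of the uniform probability measures on the sets $E(x,j)$, $1\le j\le J-1$. It is supported within $\rho$ of $x$. If $x$ and $x'$ are adjacent, then both $E(x,j)$ and $E(x',j)$ lie between $E(x,j-1)$ and $E(x,j+1)$. If in addition $d(x,\cl D)>\Lambda$, it follows that
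$$\|\nu_x-\nu_{x'}\|_1\le\frac2{J-1}\sum_{j=1}^{J-1}\log\frac{|E(x,j+1)|}{|E(x,j-1)|}\le\frac4{J-1}\log|E(x,J)|\le\delta.$$

For a large cell $C$, put $\psi_C(x)=\min\{1,\delta(\rho-d(x,\cl D_C))_+\}$. By Lemma \ref{l_deep} (ii), the supports of these functions are at mutual distance greater than one. Define probability measures on the disjoint union of $G$ and the set of large cells by
$$\mu_x=\sum_C\psi_C(x)\delta_C+\Big(1-\sum_C\psi_C(x)\Big)\nu_x.$$
Let $x,x'$ be adjacent. If $d(x,\cl D)\le\Lambda$ then $\mu_x=\mu_{x'}$, and otherwise $\|\mu_x-\mu_{x'}\|_1\le3\delta$. Put $f_i(x)=\mu_x(i)^{1/2}$. Then $1-\kappa(x,y)\le\frac12\|\mu_x-\mu_y\|_1\le2\delta d(x,y)$. The condition on the supports holds because every vertex lies in a large cell.
\end{proof}

\section{A non-exact group whose completely compact multipliers are approximable}\label{s_pos}

We will approximate a multiplier $u$ by $uv_n$, where $v_n$ is a finitely supported multiplier of $G_n$. The norms of the $v_n$ on $G$ cannot remain bounded, but they are bounded on subsets that lift to $G_n$. The next lemma converts such local bounds into global ones, at the cost of an error with small entries. The relators will be chosen so that every estimate can be moved to an arbitrarily large relator, where this error is as small as we wish.

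\begin{lemma}\label{l_loc}
Let $W$ be a scalar matrix on a finite set $Z\subseteq G$, of propagation at most $R$ and norm at most $K$, and let $h$ be an $(M,K,\delta)$-cut-off. Suppose that the compression of $W$ to $Z\cap yB_{R\deg h}$ has norm at most $M$, for every $y\in Z$. Then $h(W)$ has norm at most $M+1$ and propagation at most $R\deg h$, and all entries of $h(W)-W$ have modulus at most $\delta$.
\end{lemma}

\begin{proof}
Only the last assertion needs proof. If $W_y$ denotes the compression, then column $y$ of $h(W)-W$ equals column $y$ of $h(W_y)-W_y$. The latter operator has norm at most $\delta$.
\end{proof}

We now choose graphs $X_n=\hat\Theta_{j_n}$ and infinite sets $\bb N=I_0\supseteq I_1\supseteq\cdots$, with $j_n=\min I_{n-1}$. Suppose that $I_{n-1}$, and hence $X_1,\dots,X_n$, have been chosen.

The graphs $\Theta_j$ have even degree, so they have no separating edges. By \cite[Lemma 2.3]{os2}, a group defined by finitely many $\bb Z_2$-homology covers of such $C'(1/24)$-labelled graphs acts geometrically on a CAT(0) cube complex. Hence $G_n$ is weakly amenable with constant one \cite{gh, miz}. So there are integers $n\le R_n\le R_n'$ and functions $v_n,v_n'$ on $G_n$, of Herz-Schur norm at most $2$, such that
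\begin{itemize}
\item $v_n$ equals $1$ on the ball of radius $n$ and is supported in the ball of radius $R_n$;
\item $v_n'$ equals $1$ on the ball of radius $R_n$ and is supported in the ball of radius $R_n'$.
\end{itemize}
Let $\rho_n$ be given by Proposition \ref{p_pou} for $\delta=1/(nR_nb(R_n))$. Let $h_n$ be a $(2,\,2b(R_n'),\,1/(nb(R_n)))$-cut-off, and put $r_n=R_n'\deg h_n$.

Consider the indices $j\in I_{n-1}\setminus\{j_n\}$ with
\begin{equation}\label{eq_girth}
{\rm girth}(\hat\Theta_j)\ge100(\rho_n+r_n).
\end{equation}
Let $G_{n,j}$ be the group defined by $X_1,\dots,X_n,\hat\Theta_j$, and let $Z_{n,j}$ be the $\rho_n$-neighbourhood in $G_{n,j}$ of a cell of type $\hat\Theta_j$. By (\ref{eq_inj}), the balls of radius $r_n$ in $G_n$ and $G_{n,j}$ may be identified. For $Z=Z_{n,j}$, let $\cl T(Z)$ be the set of all functions on this ball of the form
\begin{equation}\label{eq_stat}
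c(s)=\sum_{x,y\in Z,\ x^{-1}y=s}T_{xy}\,\eta_y\,\overline{\xi_x},
\end{equation}
where $T$ is a matrix on $Z$ of propagation at most $r_n$ and norm at most $3$, and $\xi,\eta\in\ell^2(Z)$ are unit vectors. We have $|c(s)|\le3$, so all the sets $\cl T(Z_{n,j})$ lie in one bounded subset of a finite dimensional space. Hence there is an infinite set $I_n$ of such indices $j$ for which these sets are at mutual Hausdorff distance at most $1/n$ in the $\ell^1$-norm. This completes the induction.

Let $G$ be the group defined by the resulting sequence $(X_m)$, and fix a copy of each $X_m$ in $G$. Note that $j_m\in I_n$ for all $m>n$. By (\ref{eq_inj}) and (\ref{eq_girth}), we may regard $v_n$ and $v_n'$ as finitely supported functions on $G$.

\begin{lemma}\label{l_lift}
Let $m>n$, and let $Z_m$ be the $\rho_n$-neighbourhood of $X_m$ in $G$.
\begin{itemize}
\item[(i)] $\cl T(Z_m)=\cl T(Z_{n,j_m})$, where $\cl T(Z_m)$ is defined by (\ref{eq_stat}).
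\item[(ii)] If $y\in Z_m$ and $r\le g_m/10$, then the restrictions of $N(v_n)$ and $N(v_n')$ to $Z_m\cap yB_r$ have Schur norm at most $2$.
\end{itemize}
\end{lemma}

\begin{proof}
Write points of $Z_m$ as $z=xs$, where $x\in X_m$ and $s$ is a word of length at most $\rho_n$. Let $z'=x's'$, and suppose that $z^{-1}z'=t$ in $G$, where $t$ is a word of length at most $r_n$. By (a), the label $\omega$ of a geodesic from $x$ to $x'$ in $X_m$ has length at most $2\rho_n+r_n$. By (\ref{eq_inj}) and (\ref{eq_girth}), the equality $s^{-1}\omega s'=t$ already holds in $G_n$.

It follows that the quotient map $G_{n,j_m}\to G$ identifies $Z_{n,j_m}$ with a translate of $Z_m$, and preserves the relations $z^{-1}z'=t$, $|t|\le r_n$, in both directions. This proves (i).

In (ii), the points $x$ that occur lie in a ball of $X_m$ of radius $r+2\rho_n<g_m/4$, which is a convex subtree. Lift this tree to $G_n$, and lift each $z=xs$ to $\tilde z=\tilde xs$. If $d(z,z')\le r_n$, the first paragraph gives $v_n(z^{-1}z')=v_n(\tilde z^{-1}\tilde z')$. Otherwise both sides vanish. So the kernel is pulled back from the Schur multiplier $N(v_n)$ on $G_n$. The same argument applies to $v_n'$.
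\end{proof}

\begin{lemma}\label{l_emb}
The group $G$ is not exact, but it embeds coarsely into Hilbert space.
\end{lemma}

\begin{proof}
The group contains isometric copies of $6$-regular graphs whose girths tend to infinity, so it is not exact \cite{wil}.

For $x,y\in\hat\Theta_j$, let $d_w(x,y)$ be the number of edges of $\Theta_j$ traversed an odd number of times by the projection of a path from $x$ to $y$. This is the wall metric of \cite{ags}. It is a Hamming distance, so $e^{-td_w}$ is positive definite for $t>0$. If $d_w(x,y)<{\rm girth}(\Theta_j)$, these edges form a simple path, whose lift joins $x$ to $y$. Therefore
$$\min\{d(x,y),{\rm girth}(\Theta_j)\}\le d_w(x,y)\le d(x,y).$$
As each $\hat\Theta_j$ is finite, $d_w\to\infty$ as $d\to\infty$, uniformly in $j$.

We glue these kernels as in \cite{dg2}. Let $f_i$ be the functions from Proposition \ref{p_pou} at stage $n$, and let $p_i$ be a nearest point projection onto the cell associated with $f_i$. The kernel
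$$\phi(x,y)=\sum_if_i(x)f_i(y)\,e^{-td_w(p_ix,p_iy)}$$
is positive definite, equals one on the diagonal, and tends to zero uniformly as $d(x,y)\to\infty$. It is as close to one as we wish on a given band, if we first take $n$ large and then $t$ small.
\end{proof}

\begin{theorem}\label{th_pos}
The finitely generated group $G$ is not exact, and in particular does not have (AP). For a Herz-Schur multiplier $u$ of $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $S_u:C_r^*(G)\to C_r^*(G)$ is completely compact;
\item[(ii)] $N(u)$ is a $\|\cdot\|_\m$-limit of band finite Schur multipliers;
\item[(iii)] $\|u-uv_n\|_\m\to0$;
\item[(iv)] $u\in A_\cb(G)$.
\end{itemize}
\end{theorem}

\begin{proof}
Groups with (AP) are exact \cite[Section 12.4]{bo}. The first assertion and (i)$\Rightarrow$(ii) thus follow from Lemma \ref{l_emb} and Theorem \ref{th_band}. The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(i) are clear.

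(ii)$\Rightarrow$(iii) Assume that $\|u\|_\m\le1$. Write $\beta=\beta_u$ and $w_n=(1-v_n)u$. By (ii), $\beta(R)\to0$ as $R\to\infty$.

\smallskip
\emph{Step 1: reduction to one relator.}
Let $f_i$ and $\kappa_n$ be given by Proposition \ref{p_pou} at stage $n$. Then $\|1-\kappa_n\|_\m\le2$, and $|1-\kappa_n|\le2/(nb(R_n))$ on the $R_n$-band. By (ii) and (\ref{eq_band}),
$$\|(1-\kappa_n)N(u)\|_\m\to0\qquad\mbox{and}\qquad\|(1-\kappa_n)N(uv_n)\|_\m\le4/n.$$
Regarding the $f_i$ as diagonal operators, we have
$$\kappa_n\circ N(w_n)\circ T=\sum_if_i\,(N(w_n)\circ T)\,f_i,\qquad\sum_if_i^2=1.$$
Each $f_i$ is supported in a translate of some $Z_m$ with $m>n$. It therefore suffices to prove that
\begin{equation}\label{eq_goal}
|\langle(N(w_n)\circ T)\eta,\xi\rangle|\le14\beta(n)+12/n
\end{equation}
for all $m>n$, all contractions $T$ on $\ell^2(Z_m)$ and all unit vectors $\xi,\eta$.

\smallskip
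\emph{Step 2: reduction to propagation $r_n$.}
Put $W=N(v_n')\circ T$ and $T_1=h_n(W)$. By (\ref{eq_band}) and Lemma \ref{l_lift} (ii), Lemma \ref{l_loc} applies with $M=2$. So $T_1$ has norm at most $3$ and propagation at most $r_n$. Since $W=T$ on the $R_n$-band, the entries of $T-T_1$ there have modulus at most $1/(nb(R_n))$. Applying (\ref{eq_beta}) to $N(u)$ and (\ref{eq_band}) to $N(uv_n)$, we obtain
\begin{equation}\label{eq_s2}
\|N(w_n)\circ(T-T_1)\|\le4\beta(R_n)+4/n.
\end{equation}
Moreover, $\langle(N(w_n)\circ T_1)\eta,\xi\rangle=\sum_sw_n(s)c(s)$ for some $c\in\cl T(Z_m)$.

\smallskip
\emph{Step 3: passage to a larger relator.}
Put $K=9b(r_n)$, and choose $R\ge n$ with $(K+10)\beta(R)\le1/n$. Let $h$ be a $(9,K,1/(nb(R)))$-cut-off, and choose $m'>n$ with $g_{m'}\ge10r_n\deg h$. By Lemma \ref{l_lift} (i) and the choice of $I_n$, there is $c'\in\cl T(Z_{m'})$ with $\|c-c'\|_1\le1/n$. Let $c'$ arise from $T',\xi',\eta'$, and put $W'=(1-N(v_n))\circ T'$. Since $|w_n|\le3$,
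\begin{equation}\label{eq_s3}
\Big|\sum_sw_n(s)c(s)\Big|\le|\langle(N(u)\circ W')\eta',\xi'\rangle|+3/n.
\end{equation}

The matrix $W'$ vanishes on the $n$-band, and has propagation at most $r_n$ and norm at most $K$. By Lemma \ref{l_lift} (ii), its compressions to balls of radius $r_n\deg h$ have norm at most $9$. By Lemma \ref{l_loc}, $\|h(W')\|\le10$, and all entries of $W'-h(W')$ have modulus at most $1/(nb(R))$. In particular, the entries of $h(W')$ on the $n$-band satisfy the same bound. Two applications of (\ref{eq_beta}) give
\begin{align*}
\|N(u)\circ h(W')\|&\le10\beta(n)+2/n,\\
\|N(u)\circ(W'-h(W'))\|&\le(K+10)\beta(R)+2/n\le3/n.
\end{align*}
Together with (\ref{eq_s2}) and (\ref{eq_s3}), these yield (\ref{eq_goal}).
\end{proof}

\section{A completely compact multiplier that is not approximable}\label{s_neg}

We now take $(X_m)$ to be a subsequence of the expanders $(\Theta_j)$ themselves. Let $n_m$ be the number of vertices of $X_m$, let $N_m$ be the cardinality of a ball of radius $g_m/3$ in $X_m$, and put $\ep_m=(N_m/n_m)^{1/2}$. Since the graphs are $6$-regular, comparison with balls of radius $g_m/2-1$ shows that $\ep_m\to0$. We choose the subsequence so that $\sum_m\ep_m\le1$. Let $G$ be the associated group, fix a copy of each $X_m$ in $G$, and put
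$$\Omega_m=\{(x,y)\in X_m\times X_m:d(x,y)>g_m/3\}.$$
By (a) and (L),
\begin{equation}\label{eq_uniq}
\begin{gathered}
\mbox{if }(x,y)\in\Omega_m,\ x',y'\in X_{m'}\mbox{ and }x^{-1}y=x'^{-1}y',\\
\mbox{then }m=m'\mbox{ and }(x,y)=(x',y').
\end{gathered}
\end{equation}
For a family $c=(c^m)$ of $M_k$-valued matrices on the sets $X_m$, only finitely many of which are non-zero, write
$$\lambda(c)=\sum_m\sum_{x,y\in X_m}c^m_{xy}\otimes\lambda_{x^{-1}y}.$$
The following is an analogue of Buchholz's inequality for words of length two in a free group \cite{buch}.

\begin{lemma}\label{l_buch}
Suppose that each $c^m$ is supported on $\Omega_m$, and that
$$\Big\|\sum_{x,y}c^m_{xy}c^{m*}_{xy}\Big\|\le\frac{\theta^2}{n_m},\qquad\Big\|\sum_{x,y}c^{m*}_{xy}c^m_{xy}\Big\|\le\frac{\theta^2}{n_m}.$$
Then $\|\lambda(c)\|\le\sup_m\|c^m\|+2\theta\sum_{m:\,c^m\ne0}\ep_m$.
\end{lemma}

\begin{proof}
Passing to the right regular representation, we identify $\lambda(c)$ with the matrix on $G$ whose entry at $(p,q)=(gx,gy)$ is $c^m_{xy}$, for $g\in G$ and $(x,y)\in\Omega_m$, and whose other entries vanish. By (\ref{eq_uniq}), each such position determines the cell $C=gX_m$. By Lemma \ref{l_deep} (i), at least one of $p,q$ is deep in $C$. By Lemma \ref{l_deep} (ii), a vertex is deep in at most one cell.

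The positions at which both points are deep thus give a direct sum of compressions of the matrices $c^m$. Next fix $m$, and let $Y$ be the part consisting of the positions of type $m$ at which only $p$ is deep. Each row of $Y$ has at most $N_m$ non-zero entries, and in each column every pair $(x,y)$ occurs at most once. Hence
$$\|Y\eta\|^2\le N_m\sum_{p,q}\|Y_{pq}\eta_q\|^2\le\theta^2\ep_m^2\|\eta\|^2.$$
The positions at which only $q$ is deep are treated by taking adjoints.
\end{proof}

Let $H_m$ be a unitary matrix on $X_m$ all of whose entries have modulus $n_m^{-1/2}$, for instance a Fourier matrix. Using (\ref{eq_uniq}), define
$$u(x^{-1}y)=H_m(x,y),\qquad(x,y)\in\Omega_m,\ m\in\bb N,$$
and let $u$ vanish elsewhere.

\begin{theorem}\label{th_neg}
The function $u$ is a Herz-Schur multiplier of the finitely generated group $G$, and the following hold:
\begin{itemize}
\item[(i)] $S_u:C_r^*(G)\to C_r^*(G)$ is completely compact;
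\item[(ii)] $\|N(u)-\psi\|_\m\ge1$ for every band finite Schur multiplier $\psi$;
\item[(iii)] $\|S_u-\Phi\|_\cb\ge1$ for every bounded finite rank map $\Phi$ on $C_r^*(G)$.
\end{itemize}
In particular, $u\notin A_\cb(G)$.
\end{theorem}

\begin{proof}
Let $a=\sum_sa_s\otimes\lambda_s$ be a finite sum of norm at most one, with $a_s\in M_k$. Put $c^m_{xy}=u(x^{-1}y)a_{x^{-1}y}$. By (\ref{eq_uniq}), $c^m$ is supported on $\Omega_m$ and $S_u^{(k)}(a)=\lambda(c)$. Set
$$L^m_x=n_m\sum_yc^m_{xy}c^{m*}_{xy},\qquad R^m_y=n_m\sum_xc^{m*}_{xy}c^m_{xy}.$$
Since $\sum_sa_sa_s^*\le1$ and $\sum_sa_s^*a_s\le1$, (\ref{eq_uniq}) gives
\begin{equation}\label{eq_povm}
\sum_{m,x}L^m_x\le1,\qquad\sum_{m,y}R^m_y\le1.
\end{equation}
By the triangle and Cauchy-Schwarz inequalities,
\begin{equation}\label{eq_cs}
\|c^{m*}\xi\|\le n_m^{-1/2}\sum_x\|(L^m_x)^{1/2}\xi_x\|\le\Big(\sum_x\langle L^m_x\xi_x,\xi_x\rangle\Big)^{1/2}.
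\end{equation}
Thus $\|c^m\|\le1$, and Lemma \ref{l_buch} shows that $\|u\|_\m\le3$.

(i) Fix $\delta\in(0,1)$, and choose $m_0$ with $\sum_{m>m_0}\ep_m\le\delta$. The terms of $\lambda(c)$ with $m\le m_0$ are supported in a finite subset of $G$ independent of $a$ and $k$. We discard them, and assume that $c^m=0$ for $m\le m_0$.

Let $P^m_x$ and $Q^m_y$ be the spectral projections of $L^m_x$ and $R^m_y$ for the interval $(\delta^2,1]$, and let $P^m,Q^m$ be the corresponding diagonal matrices. By (\ref{eq_cs}) and its adjoint version, $\|c^m-P^mc^mQ^m\|\le2\delta$. The family $c-PcQ$ satisfies the hypotheses of Lemma \ref{l_buch} with $\theta=2$. Hence
\begin{equation}\label{eq_six}
\|\lambda(c)-\lambda(PcQ)\|\le6\delta.
\end{equation}
By (\ref{eq_povm}), the row $[P^m_x\otimes\lambda_x^*]_{m,x}$ and the column $[Q^m_y\otimes\lambda_y]_{m,y}$ have norm at most $1/\delta$. So, for every family $Y=(Y^m)$,
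\begin{equation}\label{eq_PQ}
\|\lambda(PcQ)-\lambda(PYQ)\|\le\delta^{-2}\sup_m\|c^m-Y^m\|.
\end{equation}

It remains to approximate $c^m$ by matrices of uniformly bounded propagation. Put $W=c^{m*}(c^mc^{m*}+\delta^6)^{-1}$ and $\tilde c=c^mWc^m$. Then
$$\|W\|\le\tfrac12\delta^{-3},\qquad\|c^m-\tilde c\|\le\tfrac12\delta^3.$$
The rows and columns of $c^m$ have norm at most $n_m^{-1/2}$. So $n_m\tilde c_{xy}=\xi_xW\eta_y$ for some row contractions $\xi_x$ and column contractions $\eta_y$. It follows that
$$\|[\Gamma_{xy}\,n_m\tilde c_{xy}]\|\le\|W\|\,\|\Gamma\|$$
for every scalar matrix $\Gamma$ on $X_m$. Let $M_m$ be the lazy random walk operator of $X_m$, and let $E_m$ be the projection onto the constants, whose entries equal $1/n_m$. Since the graphs are expanders, there is $r$, independent of $m$, with $\|M_m^r-E_m\|\le\delta^6$. Put $Y^m_{xy}=(M_m^r)_{xy}\,n_m\tilde c_{xy}$. Taking $\Gamma=M_m^r-E_m$, we obtain $\|Y^m-\tilde c\|\le\delta^3/2$, and hence $\|c^m-Y^m\|\le\delta^3$.

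By (\ref{eq_six}) and (\ref{eq_PQ}), $\lambda(c)$ is within $7\delta$ of $\lambda(PYQ)$. The latter lies in $M_k({\rm span}\{\lambda_s:s\in B_r\})$, and $r$ is independent of $a$ and $k$. Thus $S_u$ is completely compact.

(ii) Let $T$ be the entrywise conjugate of $H_m$, a unitary on $\ell^2(X_m)$. Then $N(u)\circ T$ is $1/n_m$ times the indicator of $\Omega_m$. Testing on constant vectors shows that its norm is at least $1-\ep_m^2$. If $\psi$ has propagation at most $R$, then $\|\psi\circ T\|\le\|\psi\|_\m|B_R|n_m^{-1/2}$ by (\ref{eq_band}). Now let $m\to\infty$.

(iii) After a small perturbation, we may assume that the range of $\Phi$ consists of finitely supported elements. Then $v(s)=\cl E(\Phi(\lambda_s)\lambda_s^*)$ is finitely supported. By Haagerup's averaging argument \cite[Lemma 3.5 (ii)]{htt}, $\|u-v\|_\m\le\|S_u-\Phi\|_\cb$, and (ii) applies.
\end{proof}

Theorem \ref{th_neg} shows that the hypothesis on $G$ cannot be omitted from Theorem \ref{th_band}. It also shows that the condition on $A$ in Proposition \ref{p_ap} (ii) is not automatic, since it fails for $A=C_r^*(G)$.

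\section{Some remarks and open questions}\label{s_rem}

It was also asked in \cite[Section 6]{htt} whether a Herz-Schur multiplier can be compact without being completely compact. The following example, in the spirit of \cite{boz}, shows that it can.

\begin{proposition}\label{p_cpt}
Every group $G$ containing a non-abelian free group has a Herz-Schur multiplier $u$ such that $S_u$ is compact but not completely compact.
\end{proposition}

\begin{proof}
Choose free generators $p_{m,i},q_{m,j}$, where $m\in\bb N$ and $1\le i,j\le4^m$, of a subgroup $G_0\le G$. Let $H_m$ be the unitary Fourier matrix of order $4^m$. Put $u(p_{m,i}q_{m,j})=H_m(i,j)$, and let $u$ vanish elsewhere. By \cite{buch}, the norm of $\sum c_{pq}\otimes\lambda_{pq}$ is at most three times the largest of the norms of the row, the column and the matrix with entries $c_{pq}$.

Let $a=\sum_sa_s\otimes\lambda_s$ be a contraction and $c_{pq}=u(pq)a_{pq}$. The row and the column are contractions. So is the matrix, because $[a_{pq}]$ is a contraction and the direct sum of the $H_m$ is a Schur multiplier of norm at most one. Hence $\|u\|_\m\le3$. If the $a_s$ are scalars, the terms with $m>m_0$ have $\ell^2$-norm at most $2^{-m_0}$, and so contribute at most $3\cdot2^{-m_0}$ to the norm. Thus $S_u$ is compact.

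If $S_u$ were completely compact, the same would hold on $C_r^*(G_0)$. As $G_0$ embeds coarsely into Hilbert space, Theorem \ref{th_band} would apply to it. Placing the conjugate of $H_m$ on the pairs $(p_{m,i}^{-1},q_{m,j})$ and arguing as in Theorem \ref{th_neg} (ii), we reach a contradiction.
\end{proof}

One might hope to deduce (\ref{eq_P}) for all coarsely embeddable groups by averaging the Schur multipliers from Theorem \ref{th_band}. In \cite[Proposition 3.3 (i)]{htt}, the formula $F_\Phi(s)(a)=\cl E(\Phi(\pi(a)\lambda_s)\lambda_s^*)$ is stated to give a Herz-Schur multiplier for every completely bounded map $\Phi$ into $\cl B(\ell^2(G))\otimes_{\min}A$. This is correct for maps into the crossed product, which is the only case we use, but not in general. Indeed, for $A=\bb C$ and $\Phi(x)=x\Delta$, with $\Delta$ diagonal, it gives the arbitrary bounded function $s\mapsto\Delta_{s^{-1},s^{-1}}$.

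We do not know whether (\ref{eq_P}) holds for all coarsely embeddable groups, or even for $SL_3(\bb Z)$. We also do not know whether some group without (AP) satisfies the conclusion of Proposition \ref{p_ap} (i) for all of its dynamical systems. Our proof of Theorem \ref{th_pos} covers only scalar multipliers, since it uses that the sets $\cl T(Z)$ lie in a finite dimensional space.

\end{document}
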